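\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cp}{\mathcal{C}_p}

\begin{document}

\title[BSDEs with a drift $g(Y,Z)\,d\eta$]{Backward stochastic differential equations with a Young or rough drift depending on $Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve scalar, non-Markovian backward stochastic differential equations with a nonlinear drift $g(Y,Z)\,d\eta$, where $\eta$ is an irregular deterministic path. If $\eta$ has H\"older exponent above $1/2$ and the data are regular functionals of the Brownian path, the equation has a unique solution, with the drift a pathwise Young integral. For Lipschitz data and arbitrary roughness, $Y$ is a locally Lipschitz function of the rough path. For $g=g(z)$ it is Lipschitz in the uniform norm of $\eta$. The results are global in time for $g=g(z)$ and for $g=g_0(y)+bz$, and local for every smooth $g$. Examples show that the exponent $1/2$ cannot be lowered, that shocks can form for general $g$, and that systems are ill-posed.
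\end{abstract}

\maketitle

\section{Introduction}

Backward stochastic differential equations (BSDEs) with an additional drift driven by an irregular deterministic path $\eta$ were introduced by Diehl and Friz \cite{DF}. They allow any geometric rough path%
\footnote{Section \ref{sec:appendix} collects what we use about Young integrals and rough paths.}
and define the solution as a limit of classical solutions in the sense of Pardoux and Peng \cite{PP90}. For $\eta$ of finite $q$-variation, $q<2$, Diehl and Zhang \cite{DZ} solve the integral equation itself by a fixed point argument. Systems are studied in \cite{LT}, and discontinuous Young drivers in \cite{BS}. Recently Friz, Song, Zhang and Zhang \cite{FSZZ} obtained an intrinsic nonlinear theory for rough paths of level two.

As far as we know, the integrand of $d\eta$ is independent of $Z$ throughout this literature. This restriction is absent from the doubly stochastic equations of \cite{PP94}, which motivated the subject. There $\eta$ is a second Brownian motion, and It\^o's isometry handles a dependence on $Z$ with Lipschitz constant below one.

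In the Markovian case, dependence on $Z$ leads to partial differential equations with nonlinear gradient noise. These are the subject of the theory of Lions and Souganidis \cite{LS,So}; see also \cite{BKMZ}. If the terminal value depends on the Brownian motion at $n$ dates, such results can be applied between consecutive dates, but the constants then grow with $n$.

This paper treats the non-Markovian equation
\begin{equation}\label{eq:BSDE}
Y_t=\Phi(W)+\int_t^T f(r,W^r,Y_r,Z_r)\,dr+\int_t^T g(Y_r,Z_r)\,d\eta_r-\int_t^T Z_r\,dW_r .
\end{equation}
The process $Y$ is scalar, $W$ is a $d$-dimensional Brownian motion, $W^r=W_{\cdot\wedge r}$, and $\eta$ takes values in $\R^e$. The difficulty is already visible for $f=0$ and $g=z$. Formally $Y_0=\E[\Phi(W+\eta-\eta_0)]$, and the law of the shifted path is singular to Wiener measure unless $\dot\eta\in L^2$. Integrability alone therefore gives neither existence nor uniqueness.

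We assume regularity of the data in the Brownian path, and we look for solutions whose $p$-variation is dominated by that of $W$. In this class we prove well-posedness for H\"older exponents above $1/2$ (Theorem \ref{thm:main}). For arbitrary roughness we prove that $\eta\mapsto Y$ has a locally Lipschitz extension (Theorem \ref{thm:rough}). Neither convexity nor a growth condition in $z$ is required. For general $g$ these results are local in time, and we show that this cannot be avoided.

All estimates are made under the measure that linearizes the equation. Under this measure, $(Y,Z)$ follows the characteristics of $g\,d\eta$, up to a martingale and a process of bounded variation. The bounds on these two perturbations depend neither on $\dot\eta$ nor on the number of dates. Working under the linearized measure is the probabilistic form of Evans' adjoint method \cite{Ev}. The bound on the variation is in the spirit of Ma and Zhang \cite{MZ}. We remove $d\eta$ by a flow, as in \cite{DF}, and we control martingales by convex functions, as is customary for quadratic systems \cite{XZ}.

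Section \ref{sec:main} contains the Young theory, Section \ref{sec:rough} the extension to rough drivers, and Section \ref{sec:examples} the counterexamples.

\section{Main result}\label{sec:main}

Let $\Omega$ be the space of continuous paths $[0,T]\to\R^d$ that start at $0$. It carries Wiener measure $\P$, the coordinate process $W$ and the augmented filtration. We write $\|\cdot\|_{p;I}$ for the $p$-variation on $I$ and $\|\cdot\|_\alpha$ for the H\"older seminorm. For a process, $\|\cdot\|_\infty$ is the essential supremum over $(t,\omega)$.

\begin{definition}
For $p>2$, let $\Cp$ be the space of bounded, adapted, c\`adl\`ag processes $S$ for which there is a deterministic constant $C$ such that, almost surely,
\[
\|S\|_{p;[s,t]}\le C\big(1+\|W\|_{p;[s,t]}\big)\qquad\text{for all }s<t .
\]
\end{definition}

\begin{definition}
Let $\Phi(\omega)$ and $f(t,\omega,y,z)$ be continuous, with $|\Phi|\le L$ and $|f(t,\omega,0,0)|\le L$. For $v=(\omega,y,z)$ put $|v|_t=|\omega_t|+|(y,z)|$ and $\Delta_v\Psi=\Psi(\cdot+v)-\Psi$. Below, $\Psi$ stands for $\Phi$ and for each $f(t,\cdot)$.

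The data $(\Phi,f)$ are \emph{Lipschitz} if $|\Delta_v\Psi|\le L\sup_t|v|_t$. They are \emph{regular} if there is a symmetric probability measure $\pi$ on $[0,T]^2$, with marginal $m$, such that
\[
|\Delta_v\Psi|\le L\int|v|_t\,m(dt),\qquad
|\Delta_v\Delta_{v'}\Psi|\le L\iint|v|_s|v'|_t\,\pi(ds,dt).
\]
\end{definition}

For example, a $C_b^2$ function of finitely many integrals $\int a(W_t)\,\mu(dt)$ is regular if each $\mu$ is a finite signed measure and each $a$ has bounded first and second derivatives. A bounded Lipschitz function of the maximum of $|W|$ is Lipschitz.

\begin{definition}
Let $g\in C^\infty(\R\times\R^d,\R^e)$ and $M>0$. The pair $(g,M)$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $g$ depends only on $z$;
\item $g(y,z)=g_0(y)+bz$, with $g_0\in C_b^\infty$ and $b$ a constant matrix;
\item $M\le\delta$, where $\delta=\delta(g,L,T,\alpha)\in(0,1]$ is fixed in the proofs.
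\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha\in(1/2,1]$ and $p>2$ with $1/p+\alpha>1$. Let $g$ be smooth and $\|\eta\|_\alpha\le M$.
\begin{enumerate}[label=(\roman*)]
\item If the data are regular and $(g,M)$ is admissible, then \eqref{eq:BSDE} has a unique solution $(Y,Z)\in\Cp$. The $d\eta$ integral is a pathwise Young integral.
\item Let $(Y,Z),(Y',Z')\in\Cp$ be solutions for Lipschitz data with $\Phi\le\Phi'$ and $f\le f'$. Then $Y\le Y'$. Admissibility is not needed here.
\item In the setting of (i), the solutions for $(\Phi,f,\eta)$ and $(\Phi',f,\eta')$ satisfy
\[
\|Y-Y'\|_\infty+\|Z-Z'\|_\infty^2\le C\big(\|\Phi-\Phi'\|_\infty+\|\eta-\eta'\|_\alpha\big),
\]
where $C$ depends only on $g,L,T,\alpha,M$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (c) gives a local solution for every smooth $g$ and every $\alpha$-H\"older path. Indeed, $\|\eta_{\cdot\vee t_0}\|_{\alpha'}\le(T-t_0)^{\alpha-\alpha'}\|\eta\|_\alpha$ for $\alpha'<\alpha$. Hence \eqref{eq:BSDE} is solvable on $[t_0,T]$ for $t_0$ close to $T$.
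\end{remark}

\begin{proof}
After lowering $\alpha$ slightly, we may assume that $\eta$ is the limit in $\|\cdot\|_\alpha$ of smooth paths obeying the same bound. The constants in $\lesssim$ depend only on $g,L,T,\alpha,p$ and an upper bound for $M$.

\medskip\noindent\textbf{Reduction to finitely many dates}\\
Until the step ``Existence and continuity'', $\eta$ is smooth and the data are discretized as follows. Let $t_i=iT/n$, and let $\chi_1,\dots,\chi_n$ be the hat functions at $t_1,\dots,t_n$. Compose the data with the map $(\R^d)^n\ni x\mapsto\sum_i\chi_ix_i$, and mollify in $(x,y,z)$ at scale $1/n$. Call the results $\varphi$ and, again, $f$. Write $\partial_i$ for the gradient in $x_i$ and $D$ for the derivative in $(y,z)$. After doubling $L$ we have, for $\Psi\in\{\varphi,f\}$,
\begin{equation}\label{eq:lip}
|\varphi|,\ |f(t,x,0,0)|,\ |Df|\le L,\qquad \sum_i|\partial_i\Psi|\le L .
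\end{equation}
For regular data we first average $\pi$ with the uniform measure. We then set $m_i=\int\chi_i\,dm>0$ and $\pi_{ij}=m_im_j+\iint\chi_i(s)\chi_j(t)\,\pi(ds,dt)$. Thus $\sum_im_i\le1$, $\sum_j\pi_{ij}\le2m_i$, and
\begin{equation}\label{eq:reg}
|\partial_i\Psi|,\ |\partial_iDf|\le Lm_i,\qquad|\partial_i\partial_j\Psi|\le L\pi_{ij},\qquad|D^2f|\le L .
\end{equation}

In case (a) we will bound $Z$, and in case (c) we will bound $(Y,Z)$, in terms of $L$ and $T$ alone. In these cases we may therefore cut off $g$ outside a fixed ball, in $z$ and in $(y,z)$ respectively. The constant $\delta$ is chosen after the cut-off.

Put $h(t,y,z)=g(y,z)\cdot\dot\eta_t$ and $G=f+h$. Let $\nabla^t=\sum_{i:\,t_i>t}\partial_i$ for $t<T$, and $\nabla^T=\partial_n$. Consider
\begin{equation}\label{eq:PDE}
\partial_tu+\tfrac12\nabla^t\cdot\nabla^tu+G(t,x,u,\nabla^tu)=0,\qquad u(T,\cdot)=\varphi .
\end{equation}
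Between two dates this is a semilinear heat equation with parameters. All derivatives of positive order of $G$ in $(x,y,z)$ are bounded. By Duhamel's formula and the singular Gronwall inequality, $u$ exists and has bounded $x$-derivatives of every order. These bounds depend on $n$ and $\dot\eta$, and we use them only to justify It\^o's formula and taking expectations.

Fix $(s,x)$ and put $X^i_t=x_i+W_{t\wedge t_i}-W_{s\wedge t_i}$ for $t\ge s$. Then
\[
S_t=(Y_t,Z_t)=(u,\nabla^tu)(t,X_t)
\]
solves the discretized BSDE. For $s<t_i<T$, the process $Z$ jumps at $t_i$ by $-\partial_iu(t_i,X_{t_i})$.

The characteristic system of $h$ is
\begin{equation}\label{eq:char}
\dot w=h_z,\qquad\dot y=z\cdot h_z-h,\qquad\dot z=-h_yz,\qquad\dot l=h_y .
\end{equation}
By Theorem \ref{thm:flow}, its flow satisfies
\begin{equation}\label{eq:flow}
\|\phi_{r,t}-\mathrm{id}\|_{C^2}\lesssim M|t-r|^\alpha
\end{equation}
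on every region where $z$ is bounded. In case (b), apply that theorem to $(w,y,l)$ and note that $e^lz$ is conserved.

\medskip\noindent\textbf{The linearized measure}\\
Evaluate the derivatives of $G$ along $(t,X_t,S_t)$. Let $\Q$ be the Girsanov measure under which $B=W-\int_s^\cdot G_z\,dr$ has Brownian increments on $[s,T]$, and let $\EQ$ be its expectation. Set
\[
\cE_t=\exp\int_s^tG_y\,dr,\qquad K(s_0)=\sup\{\EQ\cE_t:\ s_0\le s\le t\le T,\ x\in(\R^d)^n\}.
\]
Since $G_y$ is bounded, the Markov property shows that $K$ is finite and continuous. Also $K(T)=1$. Differentiating \eqref{eq:PDE} gives
\begin{equation}\label{eq:first}
\partial_iu(s,x)=\EQ\Big[\cE_t\,\partial_iu(t,X_t)+\int_s^t\cE_r\,\partial_if\,dr\Big].
\end{equation}
Take $t=T$, and use this identity at $(s,x)$ and at each $(t_i,X_{t_i})$. With $K=K(s_0)$ and $s\ge s_0$, \eqref{eq:lip} yields
\begin{equation}\label{eq:Z}
\sum_i|\partial_iu(s,x)|\le L(1+T)K,\qquad \EQ\sum_{t_i>s}\cE_{t_i}|\Delta Z_{t_i}|\le L(1+T)K .
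\end{equation}
For regular data we also get $|\partial_iu|\le L(1+T)Km_i$.

Under $\Q$ the process $\Xi=S$ has the form
\begin{equation}\label{eq:Xi}
d\Xi=V(t,\Xi)\,dt+\beta\,dt+dN+\text{jumps at the dates}.
\end{equation}
Here $N$ is a continuous martingale, and
\[
V=(z\cdot h_z-h,\,-h_yz),\qquad \beta=(Z\cdot f_z-f,\,-f_yZ-\nabla^tf).
\]
So $\dot\eta$ appears only in $V$, which is the vector field of \eqref{eq:char}. We will also use \eqref{eq:Xi} for enlargements of $S$ by further derivatives of $u$. For a function $F(t,\Xi)$ put $\cL F=\partial_tF+V\cdot\nabla F+h_yF$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{split}
\EQ[\cE F]\Big|_r^t={}&\EQ\int_r^t\cE\big(\cL F+f_yF+\beta\cdot\nabla F\big)\,dr'\\
&+\tfrac12\EQ\int_r^t\cE\,\nabla^2F:d\langle N\rangle+\EQ\sum_{r<t_i\le t}\cE\,\Delta F .
\end{split}
\end{equation}
The solution of $\cL F=0$ with $F(t,\cdot)=F^0$ is $F(r,\cdot)=e^{l}\,F^0\circ\phi_{r,t}$, where $l$ starts from $0$ at time $r$. By \eqref{eq:flow}, it is $C^2$-close to $F^0$ on bounded sets when $M|t-r|^\alpha$ is small.

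Suppose that $K\le R$ and $|S|\le R$ on $[s_0,T]$. Take $F^0=|\Xi|^2$ on intervals so short that $\nabla^2F\ge I$ on the ball of radius $R$. The number of intervals needed is bounded. Writing $\langle N\rangle$ also for the trace of the bracket, we obtain from \eqref{eq:ito} and \eqref{eq:Z}
\begin{equation}\label{eq:energy}
\EQ\int_s^T\cE\,d\langle N\rangle\le C_R .
\end{equation}
Inserting this in \eqref{eq:ito}, we find for every $F(t,y,z)$ that
\begin{equation}\label{eq:key}
\Big|\EQ[\cE F]\Big|_s^t-\EQ\int_s^t\cE(\cL F+f_yF)\,dr\Big|\le C_R\sup_r\|DF(r,\cdot)\|_{C^1(\{|(y,z)|\le R\})}.
\end{equation}
The constant $C_R$ depends neither on $n$ nor on $\dot\eta$.

\medskip\noindent\textbf{Bounds on $Y$ and $Z$}\\
By the classical comparison theorem \cite{EPQ}, $Y$ lies between the solutions of
\[
-\dot y=h(t,y,0)\pm L(1+|y|),\qquad y_T=\pm L .
\]
Let $\psi_t$ be the flow of $-\dot y=h(t,y,0)$ from $t$ to $T$. Then $|\frac d{dt}\psi_t(y_t)|\le L\|\psi_t'\|_\infty(1+|y_t|)$. By \eqref{eq:flow} and Gronwall's inequality, $|Y|\lesssim1$. In case (c) we take $\delta$ so small that $\|\psi_t-\mathrm{id}\|_{C^1}\le1$, and the bound then depends only on $L$ and $T$.

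By \eqref{eq:Z}, it remains to bound $K(0)$. In case (a), $h_y=0$ and $K\le e^{LT}$.

In case (b), let $|Y|\le R$ and take $F^0=R^2+2-y^2$. The solution of $\cL F=0$ depends only on $(t,y)$, so it produces no jumps in \eqref{eq:ito}. On intervals of a fixed short length we have $1\le F\lesssim1$, $|F_y|\lesssim1$ and $F_{yy}\le-1$. The integrand on the right of \eqref{eq:ito} is therefore at most
\[
\cE\big(C(1+|Z|)-\tfrac12|Z|^2\big)\lesssim\cE F .
\]
Gronwall's inequality, iterated over these intervals, gives $K\lesssim1$.

In case (c), suppose that $K(s_0)\le3e^{LT}$. Then \eqref{eq:key} holds with $R$ depending only on $L$ and $T$. Let $\cL F=0$ and $F(T,\cdot)=1$, so that $\|F-1\|_{C^2}\le C\delta$. We obtain
\[
\EQ[\cE_tF(t,S_t)]\le1+C\delta+L\int_s^t\EQ[\cE_rF(r,S_r)]\,dr .
\]
For small $\delta$ this gives $K(s_0)\le2e^{LT}$. Since $K$ is continuous, $K(0)\le2e^{LT}$.

In all three cases $K(0)+|S|\lesssim1$, and \eqref{eq:key} holds on $[0,T]$.

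\medskip\noindent\textbf{Dependence on the driver}\\
Interpolate linearly between $(\varphi,\eta)$ and $(\varphi',\eta')$, with parameter $\theta\in[0,1]$. As in \eqref{eq:first},
\begin{equation}\label{eq:theta}
\partial_\theta u(s,x)=\EQ\Big[\cE_T\,\partial_\theta\varphi(X_T)+\int_s^T\cE_r\,\partial_\theta h(r,S_r)\,dr\Big].
\end{equation}
Start \eqref{eq:char} at time $t$ from $(0,y,z,0)$, and put $\lambda_r=\partial_\theta y_r-z_r\cdot\partial_\theta w_r$. Differentiation gives $\dot\lambda=-h_y\lambda-\partial_\theta h$. Hence
\begin{equation}\label{eq:corrector}
F(t,y,z):=e^{l_T}\big(\partial_\theta y_T-z_T\cdot\partial_\theta w_T\big)=-\int_t^Te^{l_r}\,\partial_\theta h(r,y_r,z_r)\,dr .
\end{equation}
The second expression shows that $\cL F=\partial_\theta h$ and $F(T,\cdot)=0$. The first expression and Theorem \ref{thm:flow} show that $\|F(t,\cdot)\|_{C^2}\lesssim\|\eta-\eta'\|_\alpha$ on bounded sets. Thus \eqref{eq:key} bounds the integral in \eqref{eq:theta}, and
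\begin{equation}\label{eq:stab}
\|u-u'\|_\infty\lesssim\|\varphi-\varphi'\|_\infty+\|\eta-\eta'\|_\alpha .
\end{equation}
The bounds on $K$ and $S$, as well as \eqref{eq:key} and \eqref{eq:stab}, used only \eqref{eq:lip}.

\medskip\noindent\textbf{Second derivatives}\\
We now use \eqref{eq:reg} and $\alpha>1/2$ to prove that the finite number
\[
\Lambda=1+\sup_{t,x,i,j}|\partial_i\partial_ju(t,x)|/\pi_{ij}
\]
satisfies $\Lambda\lesssim1$. For $v\in(\R^d)^n$ put $U^v_t=(\partial_vu,\nabla^t\partial_vu)(t,X_t)$. Differentiating \eqref{eq:PDE} twice shows that the drift of $\partial_v\partial_{v'}u(t,X_t)$ under $\Q$ is
\begin{equation}\label{eq:second}
-G_y\,\partial_v\partial_{v'}u-D^2h[U^v,U^{v'}]-\nabla^2_{x,y,z}f\big[(v,U^v),(v',U^{v'})\big].
\end{equation}
The middle term is the difficult one. Fix $v$ with $\sum_im_i|v_i|\le1$, and write $U=U^v$.

The process $P=\partial_vu(t,X_t)$ satisfies $|P|\lesssim1$ and $dP=-h_yP\,dt+O(1)\,dt+\nabla^t\partial_vu\cdot dB$. The proof of \eqref{eq:energy} therefore applies to $\Xi=(S,P)$. It shows that the measure
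\[
\sigma(I)=\EQ\int_I\cE\,(1+|U|^2)\,dt
\]
has total mass $\lesssim1$.

Put $\Gamma_t=\nabla^t\nabla^tu(t,X_t)$ and $\Theta=(Y,Z,\Gamma/\Lambda)$. Then $|\Theta|\lesssim1$ and $|U|\lesssim\Lambda$. Let $\nu$ be the measure with atoms $\nu_j=m_j+\sum_i\pi_{ij}|v_i|$ at the dates $t_j$. Its mass is at most $3$, and
\[
|\Delta\Theta_{t_j}|\lesssim\nu_j,\qquad|\Delta U_{t_j}|\lesssim\Lambda\nu_j .
\]
By \eqref{eq:second}, the process $\Xi=(\Theta,U)$ has the form \eqref{eq:Xi}. More precisely, between the dates,
\begin{align*}
d\Theta&=\mathcal V(\Theta)\,d(\Lambda\eta)+O(\Lambda)\,dt+dN^\Theta,\\
dU&=\mathcal A(\Theta)U\,d(\Lambda\eta)+O\big(\Lambda(1+|U|)\big)\,dt+dN^U .
\end{align*}
The coefficients $\mathcal V,\mathcal A$ and their derivatives are locally bounded, uniformly in $\Lambda\ge1$. For instance, the last component of $\mathcal V$ is $-\Lambda^{-1}g_y\,\Gamma/\Lambda-D^2g[(Z,\Gamma)/\Lambda,(Z,\Gamma)/\Lambda]$.

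Let $\vartheta>0$ be small, and define $\tau$ by $\Lambda\tau^\alpha=\vartheta$. Divide $(s,T]$ into intervals $I=(r,r']$ of length $\tau$, allowing the first to be shorter. Consider the deterministic system
\begin{equation}\label{eq:big}
\begin{gathered}
d\Theta=\mathcal V(\Theta)\,d(\Lambda\eta),\qquad dJ=\mathcal A(\Theta)J\,d(\Lambda\eta),\\
dl=\Lambda^{-1}g_y\,d(\Lambda\eta),\qquad dH=e^lJ^\top D^2g\,J\,d(\Lambda\eta),
\end{gathered}
\end{equation}
started with $J$ the identity, $l=0$ and $H=0$. Over a time at most $2\tau$, its flow is within $C\vartheta$ of the identity in $C^2$ on bounded sets. This follows from Theorem \ref{thm:flow} after a cut-off. We use this fact twice.

First, let $F^0=|U|^2(1+\kappa|\Theta|^2)$. For a small fixed $\kappa>0$ we have, on a ball containing the range of $\Theta$,
\begin{align*}
\nabla^2F^0[(a,b),(a,b)]&=2(1+\kappa|\Theta|^2)|b|^2+8\kappa(\Theta\cdot a)(U\cdot b)+2\kappa|U|^2|a|^2\\
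&\ge|b|^2+\kappa|U|^2|a|^2 .
\end{align*}
For $r'\le t\le(r'+\tau)\wedge T$, solve $\cL F=0$ on $[r,t]$ with $F(t,\cdot)=F^0$. Then $F$ is a quadratic form in $U$, whose coefficients are within $C\vartheta$ of those of $F^0$ in $C^2$. For small $\vartheta$, it therefore satisfies half of the Hessian bound above, and $F\ge\frac12|U|^2$. Its jump at $t_j$ is $O(\Lambda^2\nu_j)$. Hence \eqref{eq:ito} gives
\begin{align*}
\mathcal D(I)&:=\EQ[\cE_r|U_r|^2]+\EQ\int_I\cE\big(d\langle N^U\rangle+|U|^2d\langle N^\Theta\rangle\big)\\
&\lesssim\EQ[\cE_t|U_t|^2]+\Lambda\,\sigma((r,t])+\Lambda^2\nu((r,t]).
\end{align*}
Average over $t$ in the interval following $I$. For the last interval, take $t=T$ and use $|U|\lesssim\Lambda$. Summing over $I$ gives $\sum_I\mathcal D(I)\lesssim\tau^{-1}+\Lambda^2$.

Second, solve $\cL F=D^2h[U,U]$ on $I$ with $F(r',\cdot)=0$. The solution is $F=-\Lambda^{-1}H_{r'}[U,U]$, with $H$ from \eqref{eq:big}. Its coefficients have $C^2$ norm $\lesssim\vartheta/\Lambda=\tau^\alpha$. By \eqref{eq:ito},
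\[
\Big|\EQ\int_I\cE\,D^2h[U,U]\,dt\Big|\lesssim\tau^\alpha\big(\mathcal D(I)+\Lambda\sigma(I)+\Lambda^2\nu(I)\big).
\]
Summing over $I$, we obtain, with a constant independent of $\vartheta$,
\begin{equation}\label{eq:quad}
\Big|\EQ\int_s^T\cE\,D^2h[U,U]\,dt\Big|\lesssim\tau^{\alpha-1}+\tau^\alpha\Lambda^2=(\Lambda/\vartheta)^{(1-\alpha)/\alpha}+\vartheta\Lambda .
\end{equation}

By polarization, the same bound holds for $D^2h[U^v,U^{v'}]$. Let $v$ and $v'$ be coordinate vectors in the blocks $i$ and $j$, divided by $m_i$ and $m_j$. Integrate \eqref{eq:second} from $s$ to $T$ with the weight $\cE$. By \eqref{eq:reg} and the bound on $\sigma$, the terminal value and the $f$ term contribute $O(\pi_{ij}/(m_im_j))$. Since $m_im_j\le\pi_{ij}$, it follows that
\[
\Lambda\le C\big(1+(\Lambda/\vartheta)^{(1-\alpha)/\alpha}+\vartheta\Lambda\big).
\]
Fix $\vartheta$ with $C\vartheta\le1/2$. Because $(1-\alpha)/\alpha<1$, we conclude that $\Lambda\lesssim1$.

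In particular $|\nabla^t\nabla^tu|\lesssim1$. Landau's inequality $\|k'\|_\infty^2\le4\|k\|_\infty\|k''\|_\infty$, applied along lines, now gives
\begin{equation}\label{eq:stabZ}
\|\nabla^tu-\nabla^tu'\|_\infty^2\lesssim\|u-u'\|_\infty .
\end{equation}

\medskip\noindent\textbf{Regularity in time}\\
The martingale part of $S$ is $N=\int(Z,\Gamma)\,dB$, and its integrand is now uniformly bounded. By a time change of each component and Fernique's theorem, $\|N\|_p$ has uniform Gaussian tails under $\Q$. The jumps of $S$ have total size $\lesssim1$. Lemma \ref{lem:apriori} thus gives $\|S\|_p\lesssim1+\|N\|_p$. By Young's inequality \eqref{eq:young}, for $s\le r\le t$,
\[
\Big|\int_s^rG_y\Big|+\Big|\int_s^rG_z\Big|+\Big|\int_s^r(G-Z\cdot G_z)\Big|\lesssim|t-s|^\alpha(1+\|N\|_p).
\]
Hence $\cE_t-1$ and $\max_i|X_t^i-x_i|$ are $O(|t-s|^{1/2})$ in $L^2(\Q)$. Use this in \eqref{eq:first}, together with $\sum_j|\partial_i\partial_ju|\lesssim m_i$, and in the identity $u(s,x)=\EQ[u(t,X_t)+\int_s^t(G-Z\cdot G_z)]$. The result is
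\[
|\partial_iu(t,x)-\partial_iu(s,x)|\lesssim m_i|t-s|^{1/2},\qquad|u(t,x)-u(s,x)|\lesssim|t-s|^{1/2}.
\]
For the solution started at $(0,0)$, we thus have along every path
\[
|S_t-S_s|\lesssim|t-s|^{1/2}+\sup_{s\le r\le t}|W_r-W_s|+\sum_{s<t_i\le t}m_i .
\]
Consequently
\begin{equation}\label{eq:Cp}
\|S\|_{p;[s,t]}\lesssim1+\|W\|_{p;[s,t]} .
\end{equation}

\medskip\noindent\textbf{Existence and continuity}\\
Keep $\eta$ smooth and let $n\to\infty$. By the stability of Lipschitz BSDEs \cite{EPQ}, a subsequence of the discretized solutions converges $dt\otimes\P$-almost everywhere to the solution $(Y,Z)$ of \eqref{eq:BSDE}. For almost every path, \eqref{eq:Cp} persists for partitions drawn from a set of times of full measure. The right-continuous version of $Z$, with $Z_T=Z_{T-}$, therefore satisfies \eqref{eq:Cp} with the same constant. The estimates \eqref{eq:stab} and \eqref{eq:stabZ} pass to the limit and give (iii) for smooth drivers.

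Now let smooth paths $\eta^k$ converge to $\eta$. By (iii), the solutions $S^k$ converge uniformly to some $S=(Y,Z)$, and \eqref{eq:Cp} shows that $S\in\Cp$. By interpolation, $g(S^k)\to g(S)$ almost surely in $p'$-variation for every $p'>p$. Hence the Young integrals converge, and the other terms of \eqref{eq:BSDE} converge in $L^2$. This proves existence and (iii).

\medskip\noindent\textbf{Comparison and uniqueness}\\
Let $(\bar Y,\bar Z)=S-S'$ be the difference of two solutions as in (ii). Write
\[
\bar g:=g(S)-g(S')=a\bar Y+b\bar Z,\qquad (a,b)=\int_0^1Dg\big(S'+\theta(S-S')\big)\,d\theta .
\]
Then $a,b,\bar g\in\Cp$. Also $f(S)-f'(S')\le a^0\bar Y+b^0\cdot\bar Z$ with bounded progressive processes $a^0,b^0$. Fix $s$ and smooth paths $\eta^k\to\eta$, and put
\[
\cE^k_t=\exp\Big(\int_s^ta^0\,dr+\int_s^ta\,d\eta^k\Big),\qquad B^k=W-\int_s^\cdot b^0\,dr-\int_s^\cdot b\,d\eta^k .
\]
Let $\Q^k\sim\P$ be the Girsanov measure under which $B^k$ has Brownian increments on $[s,T]$. The product rule and $\bar Y_T\le0$ give
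\[
\bar Y_s\le\E^{\Q^k}\Big[\int_s^T\cE^k\bar g\,d(\eta-\eta^k)\,\Big|\,\mathcal F_s\Big].
\]
The inequality defining $\Cp$ holds under every $\Q^k$ with the same constant. Lemma \ref{lem:apriori} therefore gives $\|W\|_{p;[s,T]}\le C(1+\|B^k\|_{p;[s,T]})$, with $C$ independent of $k$. By \eqref{eq:young} and Fernique's theorem,
\[
\bar Y_s\le C\|\eta-\eta^k\|_\alpha\,\E^{\Q^k}\big[\exp(C\|B^k\|_{p;[s,T]})\,\big|\,\mathcal F_s\big]\le C'\|\eta-\eta^k\|_\alpha\to0 .
\]
This proves (ii). If the data coincide, then $\bar Y=0$. The martingale $\int\bar Z\,dW$ then has finite $1/\alpha$-variation, and $1/\alpha<2$ forces $\bar Z=0$.
\end{proof}

\section{Extension to rough drivers}\label{sec:rough}

For $\alpha\le1/2$ we define $Y$ as a limit of smooth approximations, as in \cite{DF}. Lipschitz data suffice for this. A solution is called \emph{bounded} if $Y$ is continuous and $(Y,Z)$ is bounded. For smooth $\eta$ and locally Lipschitz $g$ there is at most one bounded solution, by a cut-off and \cite{PP90}. We denote it by $(Y^\eta,Z^\eta)$. In this section $\|\cdot\|_\alpha$ and $\varrho_\alpha$ are the rough path norm and distance.

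\begin{theorem}\label{thm:rough}
Let the data be Lipschitz.
\begin{enumerate}[label=(\roman*)]
\item Let $\alpha\in(0,1)$ and let $(g,M)$ be admissible. For smooth $\eta,\eta'$ with $\|\eta\|_\alpha,\|\eta'\|_\alpha\le M$, the bounded solutions exist, and
\[
\|Y^\eta\|_\infty+\|Z^\eta\|_\infty\le C,\qquad\|Y^\eta-Y^{\eta'}\|_\infty\le C\varrho_\alpha(\eta,\eta'),
\]
with $C=C(g,L,T,\alpha,M)$. Hence $\eta\mapsto Y^\eta$ has a unique continuous extension to the geometric $\alpha$-H\"older rough paths of norm less than $M$, and the extension is Lipschitz.
\item Let each component of $g=g(z)$ be a difference of convex functions, not necessarily smooth. For all smooth $\eta,\eta'$, the bounded solutions exist, and
\[
\|Y^\eta-Y^{\eta'}\|_\infty\le C\sup_t|\eta_t-\eta'_t|,
\]
with $C=C(g,L,T)$. Hence $\eta\mapsto Y^\eta$ has a Lipschitz extension to all continuous paths.
\end{enumerate}
\end{theorem}

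\begin{proof}
(i) If $1/\alpha$ is an integer, lower $\alpha$ slightly. Linear interpolation between $\eta$ and $\eta'$ does not preserve rough path bounds, so we use a larger class of drivers.

For a function $h(y,z)$, let $V_h$ be the vector field \eqref{eq:char} in the variables $(w,y,z,l)$. A direct computation gives
\[
[V_h,V_k]=V_{\{h,k\}},\qquad\{h,k\}=h_y(k-z\cdot k_z)-k_y(h-z\cdot h_z).
\]
For $\ell$ in the free nilpotent Lie algebra $\mathfrak g$ of step $\lfloor1/\alpha\rfloor$, let $g_\ell$ be the corresponding combination of brackets of $g_1,\dots,g_e$. We form these brackets after cutting off $g$ as before. In case (a) they vanish, in case (b) they are $C_b^\infty$ functions of $y$, and in case (c) they have compact support.

Let $\ell(t)$ be a $\mathfrak g$-valued step function, and put $h=g_{\ell(t)}$. Then \eqref{eq:char} is the rough differential equation with vector fields $V_{g_1},\dots,V_{g_e}$, driven by the rough path of $\ell$. So \eqref{eq:flow} holds with $M$ replaced by the norm of that rough path. The proofs of \eqref{eq:key} and of the bounds on $K$ and $S$ used only \eqref{eq:lip}, \eqref{eq:flow}, and the form of $h$ in the three cases. They apply to this $h$, and to $h=g\cdot\dot\eta$, without change.

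Take the family $\ell^\theta$ of Lemma \ref{lem:homotopy}. In case (c), divide $\delta$ by the constant $c$ of that lemma. By the lemma and Theorem \ref{thm:flow}, the function \eqref{eq:corrector} has $C^2$ norm $\lesssim\varrho_\alpha(\eta,\eta')$ on bounded sets. Thus \eqref{eq:theta} and \eqref{eq:key} give $|\partial_\theta u|\lesssim\varrho_\alpha(\eta,\eta')$.

As the grid in Lemma \ref{lem:homotopy} is refined, the functions $h$ for $\theta=0$ and $\theta=1$ converge to $g\cdot\dot\eta$ and $g\cdot\dot\eta'$. The convergence is locally uniform, with bounded Lipschitz constants. Classical stability lets us pass to this limit, and then to the limit $n\to\infty$ in the data.

(ii) The bound $|Z|\le L(1+T)e^{LT}$ from case (a) involves neither $g$ nor $\eta$. We may thus assume that the convex parts of $g$ are globally Lipschitz. By mollification we may also assume that they are smooth, provided the final constant depends only on their local $C^1$ norms.

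Let $F(z)$ be one of these convex functions. Then $\cL F=0$, and the bracket term in \eqref{eq:ito} is nondecreasing in $t$. The other terms have total variation $\lesssim1$, by \eqref{eq:Z} and because the $z$-component of $\beta$ is bounded. Since $t\mapsto\EQ[\cE_tF(Z_t)]$ is bounded, its total variation is $\lesssim1$, independently of $\eta$. For the linear interpolation of the drivers, \eqref{eq:theta} reads
\[
\partial_\theta u(s,x)=\int_s^T\EQ[\cE_t\,g(Z_t)]\,d(\eta'-\eta)_t .
\]
Integrate by parts and let $n\to\infty$.
\end{proof}

\begin{remark}
Part (ii) is a path-dependent counterpart of the estimate of Lions and Souganidis \cite{LS} for differences of convex Hamiltonians. It applies to $g=|z|$, to every $g\in C^2(\R^d,\R^e)$, and to fractional Brownian drivers of any Hurst index. Theorem \ref{thm:rough} makes no claim that $Z^\eta$ converges or that the limit satisfies an integral equation. Whether an analogue of Theorem \ref{thm:main} holds for a Brownian driver is left open.
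\end{remark}

\section{Counterexamples}\label{sec:examples}

The five examples below concern, in order, the solution space, the terminal value, the dimension of $Y$, admissibility, and the exponent $1/2$.

\begin{theorem}\label{thm:examples}
Let $d=e=1$, $f=0$ and $p>2$. Let $\alpha<1$ in (i)--(iv) and $\alpha<1/2$ in (v). Each statement holds for some $T$ and some $\alpha$-H\"older path $\eta$.
\begin{enumerate}[label=(\roman*)]
\item For $g=z$, $\Phi=0$ and any $r\in(1,\infty)$, there is a solution with $Y_0=1$ in which $Y$ and $Z$ are continuous semimartingales with $p$-variation in $L^r$.
\item For $g=z$, there is a bounded terminal value with bounded Malliavin derivatives of all orders for which no bounded solution exists.
\item For $Y$ with values in $\mathbb C=\R^2$ and $g=\mathrm iz$, there is a regular $\Phi$ for which no bounded solution exists.
\item There are $g\in C_c^\infty(\R^2)$ and a regular $\Phi$ for which no bounded solution exists.
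\item For $g=z^2/2$, there is a regular $\Phi$ for which no solution in $\Cp$ exists. Here $\eta$ is nondecreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
For a large integer $k$ put
\[
\gamma(s)=\int_0^sr^{-2}\sin(r^{-k})\,dr,\qquad A(s)=\int_s^1\dot\gamma^2\,dr\sim\frac1{6s^3}\quad(s\downarrow0).
\]
Since $|\gamma(s)|\le Cs^{k-1}$ and $|\dot\gamma(s)|\le s^{-2}$, the path $\gamma$ is H\"older with exponent $(k-1)/(k+1)\ge\alpha$. In (ii)--(v) we use that a bounded solution equals the classical one on every interval $[t,T]$ on which $\eta$ is smooth.

\medskip\noindent\textbf{Linear equations}\\
Let $T=1$. For (i), take $\eta_t=\gamma(1-t)$, $0<\kappa<2/(r-1)$, and
\[
Y_t=\exp\Big(\kappa\int_0^t\dot\eta\,dW-(\kappa+\kappa^2/2)A(1-t)\Big),\qquad Z_t=\kappa\dot\eta_tY_t .
\]
Then $dY=-Z\,d\eta+Z\,dW$ on $[0,1)$, and $\|Y_t\|_{L^r}=e^{-cA(1-t)}$ with $c>0$. The It\^o coefficients of $Y$ and $Z$ are bounded by $CY_t$ times a power of $(1-t)^{-1}$. So both processes extend by $0$ to $t=1$, with the stated integrability.

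For (ii) and (iii), take $\eta=\gamma$. Let $g=\lambda z$ with $\lambda\in\mathbb C$, and let the terminal value be $\exp(\mathrm i\int_0^1\zeta\,dW)$ with $\zeta$ bounded and deterministic. For $t>0$, the solution is a deterministic multiple of $\exp(\mathrm i\int_0^t\zeta\,dW)$, with $Z=\mathrm i\zeta Y$ and
\begin{equation}\label{eq:fourier}
\E Y_t=\exp\Big(-\frac12\int_0^1\zeta^2\,dr+\mathrm i\lambda\int_t^1\zeta\,d\eta\Big).
\end{equation}
For (ii), take $\lambda=1$, $\zeta_t=\sin(t^{-k})$, and imaginary parts. As $t\downarrow0$ we have $\int_t^1\zeta\,d\eta\to\infty$, so $\E Y_t$ has no limit.

For (iii), take $\lambda=\mathrm i$ and
\[
\Phi(W)=\sum_{j\ge2}e^{-j}\exp\Big(\mathrm i\int_0^1\zeta_j\,dW\Big),\qquad\zeta_j=-\dot\gamma\,1_{[1/j,1]} .
\]
The total variation of $\zeta_j$ grows polynomially in $j$, so integration by parts shows that $\Phi$ is regular. Every term contributes positively in \eqref{eq:fourier}. Hence $\E Y_{1/j}\ge\exp(-j+\frac12A(1/j))\to\infty$.

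\medskip\noindent\textbf{A barrier}\\
For $\varepsilon\in(0,1]$ put $w(\tau,x)=(\frac12+\tau)\tanh(\tau^{-1-\varepsilon}x)$. We claim that for small $\tau_0$,
\begin{equation}\label{eq:barrier}
-w_\tau\le\tfrac12\tau^{1+4\varepsilon}w_{xx}+ww_x,\qquad0<\tau\le\tau_0,\ x\ge0 .
\end{equation}
Put $\rho=\tau^{-1-\varepsilon}x$ and divide by $w$. We use $\rho\le(1+\rho)\tanh\rho$, $\tau\le1/4$ and $\tau^{3\varepsilon}\le1/4$. It then suffices that
\[
\tau^{-1}\big(2(1+\rho)-\tfrac14\tau^{-\varepsilon}\big)\cosh^{-2}\rho\le1 .
\]
The left side is positive only for $\rho>\tau^{-\varepsilon}/8-1$, and there it tends to $0$ uniformly as $\tau\downarrow0$. This proves the claim.

\medskip\noindent\textbf{A shock in $Y$}\\
For (iv), let $g\in C_c^\infty$ be odd in $y$ and equal to $yz$ on $[-1,1]^2$. Let $\eta_t=\gamma((t-1)^+)$. For $1<t\le T<2$ define
\[
\tau_t=(4\varepsilon A(t-1))^{-1/(4\varepsilon)},\qquad\zeta_t=\tau_t^{1+4\varepsilon}\dot\eta_t ,
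\]
and put $\zeta=1$ on $[0,1]$. For $t>1$ we have $\dot\tau=\zeta\dot\eta\ge0$ and $\zeta^2=\tau^{1+4\varepsilon}\dot\tau$. Since $\tau_t$ is of order $(t-1)^{3/(4\varepsilon)}$, we can fix $\varepsilon$ so small that $\zeta$ has bounded variation. Moreover,
\[
|\zeta_tw_x(\tau_t,x)|\le\tau_t^{3\varepsilon}(t-1)^{-2}\le C(t-1)^{1/4}.
\]
Choose $T$ so close to $1$ that this is at most $1$ and $\tau_T\le\tau_0$. Put $X_t=\int_0^t\zeta\,dW$ and $\Phi(W)=w(\tau_T,X_T)$, which is regular.

For $t>1$ we have $Y_t=u(t,X_t)$, where $u$ is odd in $x$ and solves
\[
-u_t=\tfrac12\zeta^2u_{xx}+g(u,\zeta u_x)\dot\eta .
\]
By \eqref{eq:barrier}, $w(\tau_t,x)$ is a subsolution on $x>0$. It agrees with $u$ at $x=0$ and at $t=T$, so $u\ge w$ on $x>0$. Letting $t\downarrow1$, we see that a bounded solution would satisfy $Y_1\operatorname{sign}W_1\ge1/2$ almost surely.

For $t<1$, the conditional variance of $Y_1$ given $\mathcal F_t$ would then exceed a fixed positive constant on $\{|W_t|\le\sqrt{1-t}\}$. But $dY=Z\,dW$ on $[0,1]$, so this variance is at most $\|Z\|_\infty^2(1-t)$. This is a contradiction.

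\medskip\noindent\textbf{A shock in $Z$}\\
For (v), choose $\varepsilon$ with $1/(2+4\varepsilon)\ge\alpha$, and let $\eta_t=((2+4\varepsilon)(t-1)^+)^{1/(2+4\varepsilon)}$. Take $T>1$ close to $1$ and $\Phi(W)=\varphi(W_T)$, where $\varphi'\in C_c^\infty$ is odd. We require $|\varphi'|\le1$, $\varphi'=1$ on $[\frac12,\frac32]$, and $\varphi'\ge w(\eta_T,\cdot)$ on $[0,1]$.

For $t>1$ we have $Z_t=v(\eta_t,W_t)$, where $v$ is odd in $x$, $|v|\le1$, and $v$ satisfies \eqref{eq:barrier} with equality. In the representation \eqref{eq:first}, the drift displaces $W$ by at most $\eta_T$. Hence $v(\cdot,1)\ge3/4\ge w$ if $T-1$ is small. By comparison, $v\ge w$ for $0\le x\le1$.

Given $j\ge3$, choose $t>1$ with $\eta_t^{-1-\varepsilon}\ge j$. Consider a smooth path that passes $j$ times between $-2/j$ and $2/j$ during $(1,t)$ and has total variation $4$ there. Wiener measure charges every $p$-variation neighbourhood of a smooth path. So with positive probability we have both $\|W\|_{p;[1,t]}\le5$ and $\|Z\|_{p;[1,t]}\ge j^{1/p}\tanh1$. As $j$ is arbitrary, $Z\notin\Cp$.
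\end{proof}

\section{Appendix -- Young integration and rough flows}\label{sec:appendix}

We write $\|x\|_{p;I}=\sup(\sum_i|x_{r_{i+1}}-x_{r_i}|^p)^{1/p}$, with the supremum over partitions of $I$. Let $b$ be c\`adl\`ag with finite $p$-variation, and let $1/p+\alpha>1$. By \cite{Yo}, the integral $\int b\,d\eta$ exists as a limit of Riemann sums, and
\begin{equation}\label{eq:young}
\Big\|\int b\,d\eta\Big\|_{1/\alpha;I}\le C_{p,\alpha}\big(\sup_I|b|+\|b\|_{p;I}\big)\|\eta\|_\alpha|I|^\alpha .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $p>2$ and $1/p+\alpha>1$. Let $x=x^0+\int b\,d\eta$ have finite $p$-variation. Suppose that $|b|\le C_0$ and $\|b\|_{p;I}\le C_0(1+\|x\|_{p;I})$ for every interval $I$. Then $\|x\|_p\le C(1+\|x^0\|_p)$, where $C$ depends only on $C_0,p,\alpha,T$ and a bound for $\|\eta\|_\alpha$.
\end{lemma}

\begin{proof}
On intervals of a fixed short length, \eqref{eq:young} gives $\|x\|_{p;I}\le\|x^0\|_{p;I}+\frac12(1+\|x\|_{p;I})$. Absorb the last term and add over these intervals.
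\end{proof}

Let $\mathfrak g$ be the free nilpotent Lie algebra over $\R^e$ of step $\lfloor1/\alpha\rfloor$. A rough path is a path $\mathbf x$ in $\exp\mathfrak g$ with $\|\mathbf x\|_\alpha<\infty$. Here, with $\mathbf x^k_{s,t}$ the component of degree $k$ of $\mathbf x_s^{-1}\mathbf x_t$,
\[
\|\mathbf x\|_\alpha=\max_k\sup_{s<t}\frac{|\mathbf x^k_{s,t}|^{1/k}}{|t-s|^\alpha},\qquad
\varrho_\alpha(\mathbf x,\bar{\mathbf x})=\max_k\sup_{s<t}\frac{|\mathbf x^k_{s,t}-\bar{\mathbf x}^k_{s,t}|}{|t-s|^{k\alpha}} .
\]
Smooth paths are identified with their iterated integrals. Their $\varrho_\alpha$-limits are the geometric rough paths. For $\alpha>1/2$ both quantities reduce to H\"older seminorms.

The next statement is contained in \cite[Chapters 10 and 11]{FV}. For the derivatives of the flow, one applies the estimates for solutions to the system satisfied by $(\phi,D\phi,D^2\phi)$.

\begin{theorem}\label{thm:flow}
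Let $V_1,\dots,V_e$ be $C_b^\infty$ vector fields. The flows of $dy=V(y)\,d\mathbf x$ satisfy
\[
\|\phi^{\mathbf x}_{s,t}-\mathrm{id}\|_{C^2}\le C_1\|\mathbf x\|_\alpha|t-s|^\alpha,\qquad
\|\phi^{\mathbf x}_{s,t}-\phi^{\bar{\mathbf x}}_{s,t}\|_{C^2}\le C_2\,\varrho_\alpha(\mathbf x,\bar{\mathbf x}).
\]
Both constants depend on $\alpha$ and on bounds for finitely many derivatives of $V$. In addition, $C_1$ depends on a bound for $\|\mathbf x\|_\alpha|t-s|^\alpha$, and $C_2$ on bounds for $T$, $\|\mathbf x\|_\alpha$ and $\|\bar{\mathbf x}\|_\alpha$.
\end{theorem}

The rough path of a $\mathfrak g$-valued step function $\ell$ is defined by $\mathbf x_{s,t}=\exp((t-s)\ell)$ on each step. There $\mathbf x_{s,t}=1+(t-s)\ell+O(|t-s|^2)$. By the Euler estimate \cite[Chapter 10]{FV}, the equation $dy=V(y)\,d\mathbf x$ therefore reduces to $\dot y=V_{\ell(t)}(y)$, where $V_\ell$ is the corresponding combination of Lie brackets.

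The last lemma uses the dyadic construction of Lyons and Victoir \cite{LV}; see also \cite{TZ}.

\begin{lemma}\label{lem:homotopy}
Let $1/\alpha\notin\mathbb N$, and let $\eta^0,\eta^1$ be smooth with $\|\eta^0\|_\alpha,\|\eta^1\|_\alpha\le M$. For every $j$ there are $\mathfrak g$-valued functions $\ell^\theta$, $\theta\in[0,1]$, which are constant on the dyadic intervals of generation $j$ and polynomial in $\theta$. Their rough paths satisfy
\[
\|\mathbf x^\theta\|_\alpha\le cM,\qquad\varrho_\alpha(\mathbf x^\theta,\mathbf x^{\theta'})\le C|\theta-\theta'|\,\varrho_\alpha(\eta^0,\eta^1),
\]
with $c=c(\alpha,e)$ and $C=C(\alpha,e,M)$. Moreover, $\ell^0\to\dot\eta^0$ and $\ell^1\to\dot\eta^1$ uniformly as $j\to\infty$.
\end{lemma}

\begin{proof}
For a dyadic interval $I$ with halves $I^-,I^+$, put $a_I=\log\mathbf x_I$ and $b_I=a_{I^+}-a_{I^-}$. In degree $k$, the Baker--Campbell--Hausdorff formula reads
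\begin{equation}\label{eq:BCH}
a^k_{I^\pm}=\tfrac12\big(a_I^k\pm b_I^k-p_k(a_{I^-},a_{I^+})\big),
\end{equation}
where $p_k$ is a polynomial of graded degree $k$ in the components of lower degree. So $a_{[0,T]}$ and the $b_I$ can be prescribed freely, and they determine every $a_I$ polynomially.

Interpolate $a_{[0,T]}$, and the $b_I$ of generation less than $j$, linearly between their values for $\eta^0$ and $\eta^1$. Set the remaining $b_I$ to zero. The result is the rough path of the step function equal to $a_I/|I|$ on each interval $I$ of generation $j$.

Divide \eqref{eq:BCH} by $|I^\pm|^{k\alpha}$. The coefficient of $a^k_I/|I|^{k\alpha}$ is then $2^{k\alpha-1}<1$. Induction on $k$ and a geometric series give, for all dyadic $I$,
\[
|a_I^k|\le(cM|I|^\alpha)^k,\qquad|\partial_\theta a_I^k|\le C\varrho_\alpha(\eta^0,\eta^1)|I|^{k\alpha}.
\]
Up to endpoints, every interval is a union of non-overlapping dyadic intervals with at most two in each generation. Multiplying their increments extends these bounds to all $\mathbf x^k_{s,t}$.

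Finally, for $\theta\in\{0,1\}$ and $I$ of generation $j$, $a_I$ is the logarithm of the increment of the smooth path $\eta^\theta$. Hence $a_I/|I|=\dot\eta^\theta+O(|I|)$ on $I$.
\end{proof}

\end{document}
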